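\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\CB}{\mathcal B}
\newcommand{\sG}{\mathsf G}
\newcommand{\dG}{\dot{\mathsf G}}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sw}{\mathsf w}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\oH}{\mathrm H}
\newcommand{\tH}{\widetilde{\mathrm H}}
\newcommand{\RD}{\mathrm D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\red}{\mathrm{red}}
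\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sm}{\textrm{-sm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ordinary vectors and modular symbols]{Ordinary vectors and relative completed modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Sun proved that modular symbols on relative completed cohomology interpolate classical modular symbols on the nearly ordinary part of automorphic cohomology. We give a short proof of this theorem, including the construction of the interpolation map. The map is obtained by inverting two natural maps between cohomology spaces. That both are bijective on ordinary vectors follows from one identity between operators on cochains. No ordinary projector or parabolic cohomology is needed. The proof also characterizes the interpolation map by its equivariance.
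\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many $p$-adic L-functions are constructed by showing that period integrals of different weights, read as modular symbols, are values of one bounded functional. Liu and Sun \cite{LS} found a general form of this principle. They introduced a relative version of Emerton's completed cohomology \cite{Em06}, defined modular symbols on it, and showed that these interpolate the classical symbols of nearly ordinary classes \cite[Theorem 1.5]{LS}. Their three families of $p$-adic L-functions come from this theorem and from local computations of zeta integrals.

The proof of the theorem occupies Sections 3--7 of \cite{LS}, and its main difficulty is to construct the interpolation map. We give a shorter proof, which takes the definitions from \cite{LS} but none of the results. The local computations are a separate matter and are not discussed here.

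\subsection{Some notations}\label{ssec:not}
Fix a prime $p$ and an embedding $\overline\Q\subset\C_p$. Let $\sE\subset\overline\Q$ be a subfield, $E\subset\C_p$ a closed subfield containing $\sE$, and $\CO$ the ring of integers of $E$.

Let $\imath:\dG\to\sG$ and $\jmath:\dG\to\sZ$ be homomorphisms of linear algebraic groups over $\Q$, where $\sZ$ is a torus. The groups of $\Q_p$-points are written $G,\dot G,Z$, and their Lie algebras $\g,\dot\g,\z$. We fix Lie subalgebras $\s\subset\p\subset\g$ and a subtorus $Z_0\subset Z$, with Lie algebra $\z_0$, such that
\[
\p+\imath(\dot\g)=\g,\qquad \imath(\dot\p)\subset\s,\qquad \jmath(\dot\p)\subset\z_0,\qquad\text{where }\dot\p:=\imath^{-1}(\p).
\]
Thus $\dot\g/\dot\p=\g/\p$. Let $\RD(\g/\p)$ be the line of translation invariant $\Q$-valued measures on this space.

Fix $K_\infty=\mathsf A(\R)^\circ K'_\infty\subset\sG(\R)$. Here $\mathsf A$ is a $\Q$-split torus, central in the identity component of $\sG$ modulo the unipotent radical, and $K'_\infty$ is a compact group normalizing $\mathsf A(\R)^\circ$. The space $\mathscr X:=\sG(\A)/K_\infty^\circ$ has a left action of $\sG(\Q)$ and a right action of
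\[
\sG^\natural:=\pi_0(K_\infty)\times\sG(\A^\infty)=\sG^{\natural,p}\times G .
\]
Let $\Phi$ be a family of closed subsets of $\sG(\Q)\backslash\mathscr X$ that is stable under passage to closed subsets, finite unions, and right multiplication by compact subsets of $\sG^\natural$. A dot marks the corresponding objects for $\dG$. We assume that $\imath(\dot K_\infty)\subset K_\infty$ and that every member of $\Phi$ has compact preimage in $\dG(\Q)\backslash\dot{\mathscr X}$.

Let $V\neq0$ be a continuous finite-dimensional representation of $G$ over $E$, and let $\sV$ be a $\sG(\Q)$-stable $\sE$-form of $V$. As coefficient modules for $\sG(\Q)\times\sG^\natural$, the space $\sV$ is acted on through $\sG(\Q)$ only, and $V$ through $G$ only. A lattice is the $\CO$-span of a basis. We fix a cohomological degree $i$.

\subsection{Relative completed cohomologies}\label{ssec:rel}
The letter $D$ denotes an open compact subgroup of $\sG(\A^{\infty p})$, and $\fG,\fP,\fS$ denote compact subgroups of $G$ with Lie algebras $\g,\p,\s$. We always take $D$ so small that every $D\fG$ is neat. A congruence condition at one auxiliary prime ensures this \cite[\S0.6]{Pi}, so the limits below are not affected. We call $K=D\fG$ an \emph{open level} and $C=D\fP$ a \emph{level of type $\p$}. If $\fG\supset\fP$, we call $D\fG$ an \emph{envelope} of $D\fP$. The envelopes of $C$ form a neighborhood basis of $C$.

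For a coefficient module $M$, let $\oH^i_\Phi(K,M)$ be the cohomology, with supports in $\Phi$, of the associated local system on $S_K:=\sG(\Q)\backslash\mathscr X/K$. Following \cite{LS}, put
\begin{gather*}
\oH^i_\Phi(C,M):=\varprojlim_K\oH^i_\Phi(K,M),\qquad
\oH^i_\Phi(\sG,M)^{\la\p\ra}:=\varinjlim_C\oH^i_\Phi(C,M),\\
\tH^i_\Phi(\sG,M)^{\la\p\supset\s\ra}:=\varinjlim_{D\fS}\,\varprojlim_k\,\varinjlim_{\fP\supset\fS}\oH^i_\Phi(D\fP,M/p^k).
\end{gather*}
The first limit runs over the envelopes of $C$, along the trace maps. The direct limits are taken along the restriction maps of Section \ref{ssec:pb}.

Let $\Lambda\subset V$ be a lattice, $V_0\subset V$ an $\s$-stable subspace, and $\Lambda_0:=\Lambda\cap V_0$. Then $\Lambda_0/p^k\subset\Lambda/p^k$ is a module for its stabilizer, an open group that contains every $\fS$ preserving $\Lambda$ and $V_0$. Put
\[
\oH^i_\Phi(\sG,V)^{\la\p\ra,\circ}:=E\otimes\oH^i_\Phi(\sG,\Lambda)^{\la\p\ra},\qquad
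\tH^i_\Phi(\sG,V_0)^{\la\p\supset\s\ra,\circ}:=E\otimes\tH^i_\Phi(\sG,\Lambda_0)^{\la\p\supset\s\ra}.
\]
These spaces do not depend on $\Lambda$, because the maps induced by inclusions $p^a\Lambda\subset\Lambda'\subset\Lambda$ are inverse to each other up to the factor $p^a$.

Finally, let $J:=\varinjlim_K\oH^i_\Phi(K,\sV)$, a smooth representation of $\sG^\natural$. Its formal completion $\widehat J$ is the space of families $\phi=(\phi_K)_K$, with $\phi_K\in J^K$, that are compatible under averaging. Write $\widehat J_{\p\sm}$ for the subspace of vectors fixed by some level of type $\p$.

\subsection{The nearly ordinary part and the main theorem}\label{ssec:main}
In this subsection $\sG$ is connected and reductive, $\sV$ is a geometrically irreducible algebraic representation of $\sG_\sE$, and $\p$ is the Lie algebra of a parabolic subgroup $P\subset G$. We also impose the finiteness condition of \cite{LS}:
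\begin{itemize}
\item[(F)] for every local system of finitely generated modules over a Noetherian ring on some $S_K$, the cohomology with supports in $\Phi$ is finitely generated and commutes with tensoring by flat modules.
\end{itemize}
Let $N$ be the unipotent radical of $P$, with Lie algebra $\n$. The largest central torus $T$ of $L:=P/N$ acts on $V^\n$ by a character $\alpha_V$. Put $\CB_P(J):=(\widehat J_{\p\sm})^N$.

\begin{dfn}
A $\sG^{\natural,p}\times L$-subrepresentation $\mathscr H$ of $\CB_P(J)\otimes\RD(\g/\p)$ is \emph{nearly ordinary} if $|\chi|_p=|\alpha_V|_p$ for every character $\chi$ of $T$ that is a subquotient of $\C_p\otimes\mathscr H$.
\end{dfn}

The problem is to find maps $\xi$ and $\widetilde\xi$ that complete the diagram
\begin{equation}\label{diag}
\begin{CD}
\tH^i_\Phi(\sG,V^\n)^{\la\p\supset\s\ra,\circ} @<{\widetilde\xi}<< \mathscr H @>{\subset}>> \widehat J_{\p\sm}\otimes\RD(\g/\p)\\
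@V{j_2}VV @VV{\xi}V @VV{\rho}V\\
\tH^i_\Phi(\sG,V)^{\la\p\supset\s\ra,\circ} @<{\red}<< \oH^i_\Phi(\sG,V)^{\la\p\ra,\circ} @>{j_1}>> \oH^i_\Phi(\sG,V)^{\la\p\ra}.
\end{CD}
\end{equation}
Here $j_1$, $j_2$ and $\red$ are induced by $\Lambda\subset V$, $V^\n\subset V$ and $\Lambda\to\Lambda/p^k$, and $\rho$ is the comparison map of Section \ref{ssec:rho}.

Let $\sw$ be an algebraic character of $\sZ$ over $\sE$, and $\sw_p:Z\to E^\times$ the character it induces. The space $\oH^0(\sZ,\sE_\sw)$ consists of the locally constant $f:\sZ(\A)\to\sE$ with $f(\gamma z)=\sw(\gamma)f(z)$ for $\gamma\in\sZ(\Q)$. Let $C(\sZ,E)_{\z_0\sm}$ be the space of continuous functions $\sZ(\Q)\backslash\sZ(\A)\to E$ fixed by some open subgroup of $\sZ(\A^{\infty p})\times Z_0$. If $\sw_p$ is trivial on $Z_0$, this space contains $f^\flat:=f\cdot\sw_p^{-1}$.

Section \ref{sec:ms} recalls the stable modular symbol $\mathscr M_\lambda$, the relative completed modular symbol $\widetilde{\mathscr M}_{\lambda_0}$, and the line of measures $\RD(\dG,\dot\p)$ that normalizes them.

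\begin{thm}\label{main}
Let $\mathscr H$ be nearly ordinary.

\noindent{\rm(a)} For $\s=\p$ there is a unique pair of $P$-equivariant $\sE$-linear maps $\xi,\widetilde\xi$ for which \eqref{diag} commutes. Both are $\sG^{\natural,p}$-equivariant. Restriction from $\la\p\supset\p\ra$ to $\la\p\supset\s\ra$ then gives a commutative diagram \eqref{diag} for every $\s$.

\noindent{\rm(b)} Let $\lambda_0\in\mathrm{Hom}_{E\otimes\dot\p}(V^\n,E)$. Suppose that $\sw_p$ is trivial on $Z_0$ and that $\lambda\in\mathrm{Hom}_{\dG_\sE}(\sE_\sw\otimes\sV,\sE)$ satisfies $\lambda|_{V^\n}=\lambda_0$. Then
\[
\mathscr M_\lambda(f,\,h\otimes\nu)=\widetilde{\mathscr M}_{\lambda_0}\bigl(f^\flat,\,\widetilde\xi(h)\otimes\nu\bigr)
\]
for all $f\in\oH^0(\sZ,\sE_\sw)$, $h\in\mathscr H$ and $\nu\in\RD(\dG,\dot\p)$.
\end{thm}

Part (b) is \cite[Theorem 1.5]{LS}, and the existence in (a) is the construction on which that statement rests. We will show that $j_1$ and $j_2$ are bijective on ordinary vectors (Theorem \ref{bij}), so that
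\begin{equation}\label{formula}
\xi=j_1^{-1}\circ\rho,\qquad\widetilde\xi=j_2^{-1}\circ\red\circ\xi .
\end{equation}

\subsection{Historical remarks}
The spaces and symbols above, and the adapted pairs of Section \ref{ssec:pb}, are due to Liu and Sun. Inverse limits along traces, and the use of an open orbit to match coset representatives, also appear in Loeffler's work on norm relations \cite{Loe}. Loeffler, Rockwood and Zerbes \cite{LRZ} prove the related compatibility between weights for reductive groups that are unramified at $p$ and satisfy a condition on the center. They use an ordinary projector on Borel--Serre complexes. For $\mathrm{GL}_{n+1}\times\mathrm{GL}_n$, Januszewski \cite{Jan} derives the congruences between weights from properties of lattices.

The tools of our proof are also known. Lemma \ref{key} is a form of Hida's contraction argument (\cite{Hi95}; compare \cite[\S2]{LRZ}). Describing a slope subspace by kernels of polynomials is an idea of Ash and Stevens \cite{AS}, and Emerton's ordinary parts \cite{Em10} are likewise defined by local finiteness. The dimension bound in Section \ref{ssec:proof} is a variant of the classical proof that Jacquet modules are admissible. Our contribution is to apply these tools directly to the arrows of \eqref{diag}. This simplifies the argument of \cite{LS} in the following respects.
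\begin{itemize}
\item The lifts in \cite{LS} are built from parabolic cohomology groups, a calculus of Hecke maps, $t$-stable parts, a Fitting decomposition and a long exact sequence. Lemmas \ref{nil} and \ref{key} replace all of these, and require no finite generation.
\item In \cite{LS}, equivariance and independence of choices are proved after the construction. Here they follow from \eqref{formula}.
\item Seven modular symbols are compared in \cite{LS}. We use one pairing, and one lemma for both kinds of pull-back.
\end{itemize}

Section \ref{sec:coh} sets up the cohomology groups, and Section \ref{sec:ms} compares the modular symbols. Section \ref{sec:ord} constructs the lifts and proves Theorem \ref{main}. The assumptions of Section \ref{ssec:main} are in force again only in Section \ref{ssec:proof}; until then $\sG$ and $V$ are as general as in Section \ref{ssec:not}.

\section{Relative cohomologies and pull-backs}\label{sec:coh}

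\subsection{Cochains}
Let $M$ be a module over a commutative ring $R$, with commuting actions of $\sG(\Q)$ and of an open subgroup of $\sG^\natural$. All levels are tacitly taken inside this subgroup. Let $\CC(M)$ be the complex of $\sG(\Q)$-equivariant $M$-valued singular cochains on $\mathscr X$ that vanish on all simplices missing the preimage of some member of $\Phi$. The open subgroup acts by
\begin{equation}\label{act}
(gc)(\sigma):=g.c(\sigma g).
\end{equation}

Let $K$ be an open level. By neatness, $\sG(\Q)\times K$ acts freely and properly on $\mathscr X$, and the simplices of the manifold $S_K$ are the orbits of the simplices of $\mathscr X$. Singular and sheaf cohomology agree on manifolds, also relative to open subsets \cite[III.1]{Br}. Taking the direct limit over the supports, we get
\[
\oH^i_\Phi(K,M)=\oH^i\bigl(\CC(M)^K\bigr).
\]
For $K'\subset K$, the pull-back is induced by $\CC(M)^K\subset\CC(M)^{K'}$, and the trace (push-forward) by $\tr=\sum_{g\in K/K'}g$. In particular $J^K=\oH^i_\Phi(K,\sV)$, by averaging.

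\subsection{Pull-backs}\label{ssec:pb}
Let $C$ and $\dot C$ be levels of types $\p$ and $\dot\p$ with $\imath(\dot C)\subset C$. A pair of envelopes $\dot K\supset\dot C$, $K\supset C$ is \emph{adapted} if $\imath(\dot K)\subset K$ and $\dot K/\dot C\to K/C$ is bijective. Composition of cochains with $\imath$ gives a map $\imath^*:\oH^i_\Phi(K,M)\to\oH^i_{\mathrm c}(\dot K,M)$ to cohomology with compact supports.

\begin{lem}\label{pull}
There are arbitrarily small adapted pairs. There is a unique map $\imath^*:\oH^i_\Phi(C,M)\to\oH^i_{\mathrm c}(\dot C,M)$ such that $(\imath^*x)_{\dot K}=\imath^*(x_K)$ for all adapted pairs.
\end{lem}

\begin{proof}
Write $C=D\fP$ and $\dot C=\dot D\dot\fP$. Since $\dot\g/\dot\p=\g/\p$, the map $\dot G/\dot\fP\to G/\fP$ is a local isomorphism of $p$-adic manifolds. Choose an envelope $\dot K_1$ such that $\dot K_1/\dot C$ maps homeomorphically onto an open set. If $K$ is so small that $K/C$ lies in this set, then $\dot K:=\dot K_1\cap\imath^{-1}(K)$ and $K$ form an adapted pair. As $K$ shrinks to $C$, the group $\dot K$ shrinks to $\dot C$. In particular any two adapted pairs contain a third.

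Let $(\dot K',K')$ be an adapted pair contained in an adapted pair $(\dot K,K)$. The $\dot K$-equivariant bijection $\dot K/\dot C\to K/C$ carries $\dot K'/\dot C$ onto $K'/C$. Hence $\dot K/\dot K'\to K/K'$ is bijective, and $\imath^*\circ\tr=\tr\circ\,\imath^*$. The classes $\imath^*(x_K)$ are therefore compatible under traces, and they define $\imath^*x$.
\end{proof}

The same proof applies to the identity map of $\sG$, with supports $\Phi$ on both sides. For levels $C'\subset C$ of type $\p$ it gives the \emph{restriction map} $\oH^i_\Phi(C,M)\to\oH^i_\Phi(C',M)$. In this case $K'\subset K$ is adapted exactly when $K=K'C$ and $K'\cap C=C'$, and then $[K:K']=[C:C']$. Pull-backs and restrictions are compatible with composition. Indeed, the proof above provides arbitrarily small chains of two adapted pairs, and the composite of such a chain is adapted.

For $g\in\sG^\natural$, formula \eqref{act} identifies $\oH^i_\Phi(C,\Lambda)$ with $\oH^i_\Phi(gCg^{-1},g\Lambda)$, compatibly with restriction. The same holds for $V$, $\Lambda/p^k$ and $\Lambda_0/p^k$. So if $P\subset G$ is a closed subgroup with Lie algebra $\p$ that preserves $V_0$, then $\sG^{\natural,p}\times P$ acts on
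\begin{equation}\label{spaces}
\oH^i_\Phi(\sG,V)^{\la\p\ra},\qquad\oH^i_\Phi(\sG,V)^{\la\p\ra,\circ},\qquad\tH^i_\Phi(\sG,V_0)^{\la\p\supset\p\ra,\circ},
\end{equation}
and $j_1$, $j_2$, $\red$ are equivariant. These actions are smooth, since $C$ acts trivially on $\oH^i_\Phi(C,M)$.

\subsection{Formal completions}\label{ssec:rho}
\begin{lem}\label{avg}
Let $\phi\in\widehat J$ be fixed by a compact group $C$. If $K'\subset K$ are open compact subgroups with $K=K'C$, then $\phi_{K'}=\phi_K$.
\end{lem}

\begin{proof}
Take an open normal subgroup $K''$ of $K$ inside $K'$. Then $C$ fixes $\phi_{K''}$, so the averages of $\phi_{K''}$ over $K'$ and over $K'C$ agree.
\end{proof}

The manifold $K/C$ has tangent space $\g/\p$ at its base point, so $\mu\in\RD(\g/\p)$ defines a $K$-invariant measure on it. For an adapted pair, $\dot K/\dot C\to K/C$ is an equivariant isomorphism whose differential is the identity. Hence
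\begin{equation}\label{vol}
\mu(\dot K/\dot C)=\mu(K/C).
\end{equation}
For $h=\phi\otimes\mu\in\widehat J_{\p\sm}\otimes\RD(\g/\p)$ and a level $C$ fixing $\phi$, put
\[
h_C:=\bigl(\mu(K/C)\,\phi_K\bigr)_K\in\oH^i_\Phi(C,\sV).
\]
This family is compatible under traces, because $\tr\phi_{K'}=[K:K']\,\phi_K$. By Lemma \ref{avg} and \eqref{vol}, $h_C$ restricts to $h_{C'}$ for $C'\subset C$.

A simplex $\sigma$ of $\mathscr X$ has a constant component $\sigma_p\in G$. The formula $(\iota c)(\sigma):=\sigma_p^{-1}.c(\sigma)$ defines a $\sG^\natural$-equivariant map $\iota:\CC(\sV)\to\CC(V)$. We let $\rho(h)$ be the class of $\iota(h_C)$ in $\oH^i_\Phi(\sG,V)^{\la\p\ra}$. By transport of structure, $\rho$ is $\sG^{\natural,p}\times P$-equivariant.

\section{Modular symbols}\label{sec:ms}

\subsection{A pairing}
Fix an invariant orientation of $\dG(\R)/\dot K_\infty^\circ$. Evaluation on the fundamental class gives maps $\int_{\dot K}:\oH^i_{\mathrm c}(\dot K,R)\to R$, taken to be zero unless $i=\dim\dG(\R)/\dot K^\circ_\infty$. They satisfy $\int_{\dot K}\circ\tr=\int_{\dot K'}$ for $\dot K'\subset\dot K$. With the orientation fixed, $\RD(\dG,\dot\p)$ is the line of $\Q$-valued functions $\nu$ on levels of type $\dot\p$ such that $\nu(\dot C)=[\dot C:\dot C']\,\nu(\dot C')$ for $\dot C'\subset\dot C$.

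\begin{dfn}
A \emph{test functional} on $M$ of level $\dot C$ is a map $\ell:\dot{\mathscr X}\to\mathrm{Hom}_R(M,R)$, constant on connected components, such that for some envelope $\dot K$ of $\dot C$,
\[
\ell(\gamma ug^{-1})\bigl(\imath(\gamma,g).v\bigr)=\ell(u)(v)\qquad(\gamma\in\dG(\Q),\ g\in\dot K,\ u\in\dot{\mathscr X},\ v\in M).
\]
\end{dfn}

Applying $\ell$ to the values of cochains gives a $\dot K$-equivariant map from $M$-valued to $R$-valued cochains on $\dot{\mathscr X}$. For $x\in\oH^i_\Phi(C,M)$ with $\imath(\dot C)\subset C$, put
\[
\la\ell,x\ra_{\dot C}:=\int_{\dot K}\ell\bigl((\imath^*x)_{\dot K}\bigr)\in R .
\]

\begin{lem}\label{pair}
{\rm(a)} The element $\la\ell,x\ra_{\dot C}$ does not depend on $\dot K$. It is unchanged when $x$ is restricted to a smaller level containing $\imath(\dot C)$.

\noindent{\rm(b)} For levels $\dot C'\subset\dot C$ of type $\dot\p$, we have $\la\ell,x\ra_{\dot C'}=[\dot C:\dot C']\,\la\ell,x\ra_{\dot C}$.

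\noindent{\rm(c)} Let $\epsilon:R\to R'$ be a ring homomorphism and $\psi$ an $\epsilon$-linear map from the local system of $M$ to that of an $R'$-module $M'$. If $\ell'$ is a test functional on $M'$ of level $\dot C$ with $\ell'\circ\psi=\epsilon\circ\ell$, then $\la\ell',\psi x\ra_{\dot C}=\epsilon(\la\ell,x\ra_{\dot C})$.
\end{lem}

\begin{proof}
Both $\ell$ and integration commute with traces, and pull-backs compose. This proves (a). For (b), take a small pair $(\dot K',\dot K)$ adapted to $(\dot C',\dot C)$. Then $(\imath^*x)_{\dot K'}$ is the pull-back of $(\imath^*x)_{\dot K}$ along a covering of degree $[\dot C:\dot C']$. Part (c) holds already on cochains.
\end{proof}

\subsection{The two modular symbols}
Let $\lambda:\sV\to\sE$ be a linear functional whose extension to $V$ satisfies
\begin{equation}\label{inv}
\lambda(\imath(g).v)=\sw_p(\jmath(g))^{-1}\lambda(v)\qquad(g\in\dot G,\ v\in V).
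\end{equation}
The functional in Theorem \ref{main} has this property. Let $\lambda_0\in\mathrm{Hom}_{E\otimes\dot\p}(V_0,E)$.

Functions $f\in\oH^0(\sZ,\sE_\sw)$ and $F\in C(\sZ,E)_{\z_0\sm}$ are invariant under $\sZ(\R)^\circ$, and we regard them as functions on $\dot{\mathscr X}$ through $\jmath$. The group $\sZ(\Q)\backslash\sZ(\A)/\sZ(\R)^\circ$ is compact. Hence $f$ is fixed by an open subgroup and $F$ is bounded. If $F$ takes values in $\CO$, then each $F\bmod p^k$ is also fixed by an open subgroup.

In \cite[Definitions 5.3 and 5.7]{LS}, each of the two symbols is the composite of pull-back, cup product, a functional on the coefficients, and integration. Written out at finite level, they read as follows.

\begin{dfn}\label{symbols}
(a) For $h\in\widehat J_{\p\sm}\otimes\RD(\g/\p)$, the \emph{stable modular symbol} is
\[
\mathscr M_\lambda(f,h\otimes\nu):=\nu(\dot C)\,\la f\lambda,\,h_C\ra_{\dot C},
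\]
where $C$ fixes $h$, $\dot C$ fixes $f$, and $\imath(\dot C)\subset C$.

\noindent(b) Choose $\Lambda$ with $\lambda_0(\Lambda_0)\subset\CO$. Let $F$ take values in $\CO$, and let $y\in\tH^i_\Phi(\sG,\Lambda_0)^{\la\p\supset\s\ra}$ be represented at $D\fS$ by classes $y_k\in\oH^i_\Phi(D\fP_k,\Lambda_0/p^k)$, where $\fP_k\supset\fS$. The \emph{relative completed modular symbol} is
\[
\widetilde{\mathscr M}_{\lambda_0}(F,y\otimes\nu):=\nu(\dot C)\cdot\bigl(\la F\lambda_0\bmod p^k,\ y_k\ra_{\dot C}\bigr)_k\in\Q\otimes\varprojlim_k\CO/p^k=E,
\]
where $\dot C$ fixes $F$ and $\lambda_0$, and $\imath(\dot C)\subset D\fS$. It is extended $E$-bilinearly in $F$ and $y$.
\end{dfn}

In (b), every small $\dot C$ qualifies, because $\imath(\dot\p)\subset\s$ and $\jmath(\dot\p)\subset\z_0$. By Lemma \ref{pair}, both symbols are well defined and independent of all choices. By \eqref{vol}, the stable symbol of $h=\phi\otimes\mu$ equals $\nu(\dot C)\mu(\dot K/\dot C)\int_{\dot K}f\lambda(\imath^*\phi_K)$ for any small adapted pair, which is the classical modular symbol of $\phi_K$. The completed symbol is separately continuous for the direct limit topologies. Indeed, once $D\fS$ and the open subgroup of $\sZ(\A^{\infty p})\times Z_0$ fixing $F$ are given, one $\dot C$ serves for all integral $F$ and $y$, and the values lie in $\nu(\dot C)\CO$.

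\subsection{Comparison of the symbols}
\begin{prp}\label{compare}
Suppose that \eqref{inv} holds, $\sw_p$ is trivial on $Z_0$, and $\lambda|_{V_0}=\lambda_0$. Let
\[
h\in\widehat J_{\p\sm}\otimes\RD(\g/\p),\qquad x\in\oH^i_\Phi(\sG,V)^{\la\p\ra,\circ},\qquad y\in\tH^i_\Phi(\sG,V_0)^{\la\p\supset\s\ra,\circ}
\]
satisfy $j_1(x)=\rho(h)$ and $j_2(y)=\red(x)$, where $j_2$ is induced by $V_0\subset V$. Then
\[
\mathscr M_\lambda(f,h\otimes\nu)=\widetilde{\mathscr M}_{\lambda_0}(f^\flat,y\otimes\nu)\qquad\text{for all $f$ and $\nu$.}
\]
\end{prp}

\begin{proof}
Choose $\Lambda$ with $\lambda(\Lambda)\subset\CO$. After multiplying $f$ and $(h,x,y)$ by powers of $p$, we may assume that $f^\flat$ takes values in $\CO$, that $x$ and $y$ have coefficients in $\Lambda$ and $\Lambda_0$, and that $j_2(y)=\red(x)$ holds before tensoring with $E$.

By the definition of the direct limits, there are groups $D\fS\subset C$ and representatives $x\in\oH^i_\Phi(C,\Lambda)$ and $y_k\in\oH^i_\Phi(D\fP_k,\Lambda_0/p^k)$, with $D\fS\subset D\fP_k\subset C$, such that
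\begin{enumerate}
\item[(i)] $x$ maps to $\iota(h_C)$ in $\oH^i_\Phi(C,V)$;
\item[(ii)] $x$ and $y_k$ have the same image in $\oH^i_\Phi(D\fP_k,\Lambda/p^k)$, for every $k$.
\end{enumerate}
Take $\dot C$ small enough for both parts of Definition \ref{symbols}, and put $\ell:=f^\flat\lambda$. By \eqref{inv},
\[
\ell(u)(v)=f(u)\,\lambda(\imath(u_p).v).
\]
Thus $\ell$ is a test functional of level $\dot C$ on both $\Lambda$ and $V$, and $\ell\circ\iota=f\lambda$. Its restriction to $\Lambda_0$ is $f^\flat\lambda_0$. By (i), (ii) and Lemma \ref{pair},
\[
\la f\lambda,h_C\ra_{\dot C}=\la\ell,x\ra_{\dot C}\in\CO
\qquad\text{and}\qquad
\la\ell,x\ra_{\dot C}\bmod p^k=\la f^\flat\lambda_0\bmod p^k,\ y_k\ra_{\dot C}.
\]
Pass to the limit in $k$ and multiply by $\nu(\dot C)$.
\end{proof}

\begin{rmk}
Proposition \ref{compare}, together with Lemma \ref{pair}(c) for $\sE\subset\C$, gives the general form of the interpolation theorem, \cite[Theorem 5.13]{LS}. That statement asks for \eqref{inv} only on $\dG(\Q)$. This is equivalent to \eqref{inv} if $\dG(\Q)$ is dense in $\dot G$, or if $\dG$ is connected and $V$ is algebraic. In general it is too weak. Take $p\equiv1\pmod 3$, $\dG=\sG=\mu_3$, $\sZ=1$ and $i=0$. Let $G$ act on $V=V_0=E$ by multiplication, and let $\lambda$ be the identity. For $f=1$ and $h$ the constant function $1$, the two symbols are the integrals of $1$ and of $u\mapsto u_p^{-1}$ over $\mu_3(\A^\infty)$. If $\nu\ne0$, only the second vanishes. This point does not affect \cite[Theorem 1.5]{LS} or its applications.
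\end{rmk}

\section{The nearly ordinary part}\label{sec:ord}

\subsection{Ordinary vectors}
Let $t\in G$ be the image of $p$ under a cocharacter defined over $\Q_p$. Put
\[
N:=\{g\in G: t^{-m}gt^m\to1\},\qquad \bar N:=\{g\in G: t^mgt^{-m}\to1\}\qquad(m\to+\infty),
\]
and $P:=Z_G(t)\ltimes N$. These are algebraic subgroups, and the product map $\bar N\times P\to G$ is an open embedding \cite[Proposition 2.1.8]{CGP}. Throughout this section $\p$ is the Lie algebra of $P$. Let $r$ be the largest absolute value of an eigenvalue of $t$ on $V$. Eigenvalues are always taken in $\C_p$.

\begin{dfn}
Let $t$ act on a vector space $A$ over $\sE$ or $E$. A vector is \emph{ordinary} if it lies in a finite-dimensional $t$-stable subspace on which all eigenvalues of $t$ have absolute value $r$. The ordinary vectors form a subspace $A^\ord$.
\end{dfn}

Replacing $t$ by a positive power changes neither these subgroups nor the ordinary vectors. We may thus assume that $r=|\alpha|_p$ with $\alpha\in p^\Z$. Put $\tau:=\alpha^{-1}t$. From now on $q$ denotes a monic polynomial over $\CO$ whose constant term is a unit. Equivalently, $q\in E[X]$ is monic and all its roots have absolute value $1$. For an $\CO[X]$-module $A$, write $A[q]$ for the kernel of $q$. If $A$ is an $E$-vector space on which $X$ acts as $\tau$, then
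\[
A^\ord=\bigcup_qA[q].
\]

\begin{lem}\label{Nfix}
Let $A$ be either $V$ or a smooth representation of $P$ over $E$. Then $N$ fixes $A^\ord$ pointwise. Consequently $A^\ord$ is $P$-stable.
\end{lem}

\begin{proof}
Let $a$ lie in a finite-dimensional $t$-stable subspace $W\subset A^\ord$, and let $u\in N$. Put $u_m:=t^{-m}ut^m$, so that $u_m\to1$ and
\[
ua-a=\tau^m(u_m-1)\tau^{-m}a .
\]
If $A$ is smooth, then $u_m$ fixes $W$ for large $m$. If $A=V$, then $\tau$ on $V$ and $\tau^{-1}$ on $W$ have characteristic polynomials over $\CO$. Their positive powers are thus bounded, and the right side tends to $0$. In both cases $ua=a$. Clearly $Z_G(t)$ preserves $A^\ord$.
\end{proof}

The functor $A\mapsto A[q]$ commutes with inverse limits, with filtered direct limits and with $E\otimes_\CO(\cdot)$. The next lemma is the only other property of it that we need.

\begin{lem}\label{nil}
Let $j:A\to B$ be a map of $\CO[X]$-modules whose kernel and cokernel are killed by $X^n$. Then $j:A[q]\to B[q]$ is bijective.
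\end{lem}

\begin{proof}
Since $X$ is a unit modulo $q$, it acts bijectively on $A[q]$ and on $B[q]$. This gives injectivity. For $b\in B[q]$, write $X^nb=j(a)$. Then $qa\in\ker j$, so $X^na\in A[q]$, and $j(X^na)=X^{2n}b$. Hence $j(A[q])\supset X^{2n}B[q]=B[q]$.
\end{proof}

\subsection{A tower of levels}\label{ssec:tower}
Take $V_0:=V^\ord$. Choose a lattice $\Lambda$ with $\tau\Lambda\subset\Lambda$, for example the $\CO[\tau]$-span of any lattice, and let $\Lambda_0=\Lambda\cap V_0$ as before.

Embed $G$ in some $\mathrm{GL}_d(\Q_p)$ so that the cocharacter is diagonal, and let $\Gamma:=G\cap(1+p^e\mathrm M_d(\Z_p))$. For large $e$, the group $\Gamma$ stabilizes $\Lambda$ and lies in $\bar NP$. The two factors of an element of $\Gamma$ are computed by block Gaussian elimination, so they are again congruent to $1$ modulo $p^e$. Thus, with $\bar N_0:=\Gamma\cap\bar N$ and $\fP:=\Gamma\cap P$,
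\[
\Gamma=\bar N_0\fP,\qquad t\bar N_0t^{-1}\subset\bar N_0,\qquad t^{-1}\fP t\subset\fP .
\]
The inclusions are read off from matrix entries. For $m\geq0$ put
\[
C:=D\fP,\qquad\bar N_m:=t^m\bar N_0t^{-m},\qquad K_m:=D(\Gamma\cap t^m\Gamma t^{-m})=\bar N_mC .
\]
The last equality holds because $\bar N\times P\to G$ is injective. The $K_m$ are cofinal among the envelopes of $C$, and $t^{-1}K_{m+1}t\subset K_m$. As $D$ shrinks and $e$ grows, these $C$ are cofinal among the levels of type $\p$. We use only such levels from now on.

Let $M$ be one of $V$, $\Lambda$, $\Lambda/p^k$, $\Lambda_0/p^k$. In the last case we consider only those $m$ for which $\bar N_m$ acts trivially on $\Lambda/p^k$, so that $K_m$ preserves $M$. Define an endomorphism $\theta$ of $\CC(M)$ by
\[
(\theta c)(\sigma):=\tau.c(\sigma t).
\]
For $g\in K_{m+1}$ we have $g\circ\theta=\theta\circ(t^{-1}gt)$. So there are maps in both directions,
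\[
\theta:\CC(M)^{K_m}\to\CC(M)^{K_{m+1}},\qquad\tr:\CC(M)^{K_{m+1}}\to\CC(M)^{K_m}.
\]

\begin{lem}\label{key}
On $\CC(M)^{K_{m+1}}$ we have $\tr\circ\,\theta=\theta\circ\tr$.
\end{lem}

\begin{proof}
We have $K_m/K_{m+1}=\bar N_m/\bar N_{m+1}$. If $g$ runs over representatives of $\bar N_{m+1}/\bar N_{m+2}$, then $t^{-1}gt$ runs over representatives of $\bar N_m/\bar N_{m+1}$. Sum the identity $g\circ\theta=\theta\circ(t^{-1}gt)$ over these $g$.
\end{proof}

Let $X$ act on $\oH^i_\Phi(K_m,M)$ as $U:=\tr\circ\,\theta$. By Lemma \ref{key}, $U$ commutes with the traces. It therefore acts on $\oH^i_\Phi(C,M)=\varprojlim_m\oH^i_\Phi(K_m,M)$, where $(Ux)_{m+1}=\theta\tr x_{m+1}=\theta x_m$. Hence
\begin{equation}\label{shift}
(U^nx)_{m+n}=\theta^nx_m\qquad\text{for }x=(x_m)_m\in\oH^i_\Phi(C,M).
\end{equation}

The pair $(K_{m+1},tK_mt^{-1})$ is adapted to $(C,tCt^{-1})$, since both quotients are identified with $\bar N_{m+1}$. So \eqref{shift} for $n=1$ says that $U$ is translation by $\alpha^{-1}t$, followed by restriction from $tCt^{-1}$ to $C$ and by the change of coefficients induced by $\tau\Lambda\subset\Lambda$. It follows that $U$ commutes with the restriction maps as $C$ varies, and that it induces $\tau$ on the spaces \eqref{spaces}.

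\subsection{Two bijections}
Consider the condition
\begin{equation}\label{bc}
E\otimes\oH^i_\Phi(K,\Lambda)\xrightarrow{\ \sim\ }\oH^i_\Phi(K,V)\quad\text{for all open levels $K$ stabilizing $\Lambda$.}
\end{equation}

\begin{thm}\label{bij}
{\rm(a)} If \eqref{bc} holds, then
\[
j_1:\oH^i_\Phi(\sG,V)^{\la\p\ra,\circ}\to\oH^i_\Phi(\sG,V)^{\la\p\ra}
\]
restricts to a bijection between the spaces of ordinary vectors.

\noindent{\rm(b)} Without any condition, the same is true of
\[
j_2:\tH^i_\Phi(\sG,V^\ord)^{\la\p\supset\p\ra,\circ}\to\tH^i_\Phi(\sG,V)^{\la\p\supset\p\ra,\circ}.
\]
\end{thm}

\begin{proof}
It suffices to prove that each map is bijective on the kernels of a given $q$.

(a) Consider $\tr:\oH^i_\Phi(K_{m+1},M)\to\oH^i_\Phi(K_m,M)$ for $M=\Lambda$ or $V$. Its kernel is killed by $U=\theta\circ\tr$, and its cokernel by $U=\tr\circ\,\theta$. By Lemma \ref{nil}, all transition maps in the system $\oH^i_\Phi(K_m,M)[q]$ are bijective. So the vertical arrows in
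\[
\begin{CD}
E\otimes\oH^i_\Phi(C,\Lambda)[q] @>>> \oH^i_\Phi(C,V)[q]\\
@VVV @VVV\\
E\otimes\oH^i_\Phi(K_0,\Lambda)[q] @>>> \oH^i_\Phi(K_0,V)[q]
\end{CD}
\]
are bijective. The bottom arrow is bijective by \eqref{bc}, hence so is the top arrow. Take the direct limit over $C$.

(b) Fix $k$. The eigenvalues of $\tau$ on $V/V_0$ have absolute value less than $1$, so $\tau^n\Lambda\subset\Lambda_0+p^k\Lambda$ for some $n$. Thus $\theta^n$ maps $\CC(\Lambda/p^k)^{K_m}$ into the subcomplex $\CC(\Lambda_0/p^k)^{K_{m+n}}$. It commutes with traces by Lemma \ref{key}. So it induces a map $s$ in the direction opposite to
\[
j:\oH^i_\Phi(C,\Lambda_0/p^k)\to\oH^i_\Phi(C,\Lambda/p^k),
\]
and $sj=U^n$, $js=U^n$ by \eqref{shift}. By Lemma \ref{nil}, $j$ is bijective on the kernels of $q$. For $\s=\p$, the map $j_2$ is obtained from the maps $j$ by applying $E\otimes\varinjlim_C\varprojlim_k$, and this operation commutes with taking the kernel of $q$.
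\end{proof}

Condition \eqref{bc} follows from (F) whenever $V$ is defined over a finite extension $E'\subset E$ of $\Q_p$. Indeed, $K$ then stabilizes a lattice $\Lambda'$ over the integers $\CO'$ of $E'$. For the lattice $\CO\otimes_{\CO'}\Lambda'$, both sides of \eqref{bc} equal $E\otimes_{\CO'}\oH^i_\Phi(K,\Lambda')$ by (F). The left side does not depend on the $K$-stable lattice, by commensurability. Thus \eqref{formula} defines the lifts of every class $h$ with $\rho(h)$ ordinary, also for the non-reductive groups and non-algebraic coefficients allowed in \cite[Section 7]{LS}.

\subsection{Proof of Theorem \ref{main}}\label{ssec:proof}
We return to the assumptions of Section \ref{ssec:main}. The parabolic subgroup $P$ and its unipotent radical $N$ arise from an element $t$ as above \cite[Proposition 2.2.9]{CGP}, and the image of $t$ in $L$ lies in $T$. By Lemma \ref{Nfix}, $0\neq V^\ord\subset V^\n$. Since $t$ acts on $V^\n$ by the scalar $\alpha_V(t)$, we get
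\[
V^\ord=V^\n\qquad\text{and}\qquad r=|\alpha_V(t)|_p .
\]
Condition \eqref{bc} holds, because $\sV$ is defined over a number field inside $\sE$.

We claim that $\mathscr H=\mathscr H^\ord$. Let $C$ be as in Section \ref{ssec:tower}, put $W:=\CB_P(J)^C$, and let $\phi\in W$. Since $t$ is central in $P$ modulo $N$, the group $t^mCt^{-m}\subset CN$ fixes $\phi$. We have $t^mK_0t^{-m}=K_m\cdot t^mCt^{-m}$, so Lemma \ref{avg} gives $\phi_{K_m}\in t^m.J^{K_0}$. The kernels of the maps $\phi\mapsto\phi_{K_m}$ therefore form a decreasing chain of subspaces of $W$ of codimension at most $\dim J^{K_0}$, which is finite by (F).

These kernels intersect in $0$. Indeed, $C$ normalizes arbitrarily small open compact subgroups $K'$. For these, $\phi_{K'}=\phi_{K'C}$ by Lemma \ref{avg}, and this vector is an average of $\phi_{K_m}$ for large $m$. Hence $W$ is finite-dimensional. So $\mathscr H$ is the union of the finite-dimensional $T$-stable subspaces $\mathscr H^C$. Every eigenvalue of $t$ on $\mathscr H^C$ equals $\chi(t)$ for a character $\chi$ of $T$ occurring in $\C_p\otimes\mathscr H$, and so has absolute value $r$. This proves the claim.

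It follows that every $t$-equivariant $\sE$-linear map on $\mathscr H$ takes ordinary values. This applies to $\rho$, and to any $P$-equivariant $\xi$ and $\widetilde\xi$. By Theorem \ref{bij}, formula \eqref{formula} makes sense for $\s=\p$, and it gives the only $t$-equivariant pair for which \eqref{diag} commutes. By Lemma \ref{Nfix}, the ordinary vectors in the spaces \eqref{spaces} form $\sG^{\natural,p}\times P$-subrepresentations. Since $\rho$, $\red$, $j_1$ and $j_2$ are equivariant, so are $\xi$ and $\widetilde\xi$. Restriction from $\la\p\supset\p\ra$ to $\la\p\supset\s\ra$ commutes with $j_2$ and $\red$. This proves (a).

Part (b) is Proposition \ref{compare} with $V_0=V^\n$, $x=\xi(h)$ and $y=\widetilde\xi(h)$. \qed

\begin{rmk}
In \cite[Section 7]{LS}, a $p$-power multiple of $\rho(h)$ is lifted to a trace-compatible family in the modules $\bigcap_nU^n\oH^i_\Phi(K_m,\Lambda)$. The reductions of this family are then lifted to $\bigcap_nU^n\oH^i_\Phi(K_m,\Lambda_0/p^k)$. Since $A[q]\subset\bigcap_nX^nA$, our lifts are of this kind, and so \eqref{formula} gives the maps of Liu and Sun. The proof does not rely on this identification, as Proposition \ref{compare} applies to every pair of maps for which \eqref{diag} commutes.
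\end{rmk}

\end{document}
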